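\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Efficient functional estimation in\\ log-concave location-scale families}
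\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,\dots,X_n$ be independent copies of $X=\mu+A\xi$, where $\xi$ has a known isotropic log-concave density $e^{-V}$ in $\R^d$, and the vector $\mu$ and the positive definite matrix $A$ are unknown. We study estimation of $f(\mu,A)$ for functionals of H\"older smoothness $s>1$ in the operator norm. For bounded Fisher information, well-conditioned $A$ and $\log^2n\le d=o(n^{1-1/s})$, we prove that the Cram\'er--Rao bound is asymptotically attainable if and only if the efficient influence function is stable under Gaussian perturbations of size $\sqrt{d/n}$ of the coordinates of $\xi$. The condition always holds if $V'$ is Lipschitz, and it also holds for some non-smooth laws, such as Laplace noise. The threshold $n^{1-1/s}$ is sharp, and for analytic functionals the result covers $d=o(n)$. The number of unknown parameters may thus be almost $n^2$. This answers the question about location-scale families raised by Koltchinskii and Wahl. The estimator is a one-step estimator debiased by $U$-statistics of order proportional to $n$, whose variance is bounded by means of complex Brownian motion.
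\end{abstract}

\section{Introduction}

Let $\xi$ be a random vector in $\R^d$ with mean zero, identity covariance and density $e^{-V}$, where $V:\R^d\to\R$ is a known convex function. The \emph{log-concave location-scale family} generated by $\xi$ consists of the laws $P_\theta$ of
\[
X=\mu+A\xi,\qquad \theta=(\mu,A),
\]
with $\mu\in\R^d$ and $A$ symmetric and positive definite. So $\mu$ is the mean of $X$ and $A^2$ is its covariance. We observe $X_j=\mu+A\xi_j$, $j\le n$, with $\xi_j$ independent copies of $\xi$, and wish to estimate a smooth functional $f(\theta)$.

For a vector field $U$ on $\R^d$, put
\[
\delta U:=\la V',U\ra-\dv U .
\]
We identify a pair $w=(w_1,w_2)$ of a vector and a matrix with the affine field $w(x)=w_1+w_2x$. The score at $\theta$ in a direction $h=(h_1,h_2)$ is then $\delta(A^{-1}h)(\xi)$, and the Fisher information is the bilinear form
\[
\cI_\theta(h,h'):=\E\,\delta(A^{-1}h)(\xi)\,\delta(A^{-1}h')(\xi).
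\]
For fixed $d$, the smallest possible limit of $n$ times the mean squared error is the Cram\'er--Rao bound $\sigma_f^2(\theta)=\la\cI_\theta^{-1}f'(\theta),f'(\theta)\ra$. We ask when this bound can be reached for growing $d$.

The interplay of smoothness and dimension in such problems was discovered by Ibragimov, Nemirovski and Khasminskii \cite{INK,Nem}. If $d\le n^\alpha$, functionals of smoothness $s>1/(1-\alpha)$ can be estimated efficiently in normal models with unknown mean and covariance \cite{K21,KZ}, in high-dimensional exponential families \cite{K22,KL}, and in log-concave \emph{location} families with bounded and Lipschitz Hessian $V''$. The last result is due to Koltchinskii and Wahl \cite{KW}, who singled out location-scale families as a substantially harder problem. Estimators built from the first two moments \cite{KL,CK} reach the rate $n^{-1/2}$ in these families. In general they are not efficient, because they ignore the shape of $V$.

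There are three new obstacles. The model has $d(d+3)/2$ parameters, which is far more than $n$ when $\alpha>1/2$. Positive definite matrices do not form a group, so the equivariance used in \cite{KW} is lost. Finally, an estimated residual $\hat A^{-1}(X_j-\hat\mu)$ is at distance about $d/\sqrt n$ from $\xi_j$. This distance may tend to infinity, so bounds on finitely many derivatives of $V$ do not control the error of substitution.

Our approach is as follows. We smooth the efficient influence function with a Gaussian kernel of bandwidth of order $\sqrt{d/n}$. The result is an entire function $G$. The population version of the one-step estimator is
\[
f(\mu,A)+\E\,G\bigl(A^{-1}(X-\mu)\bigr),
\]
and we regard $(\mu,A)$ in it as a function of the first two moments of $X$. We expand the second term in these moments to an order proportional to $n$, and estimate the expansion without bias. The variance of the resulting $U$-statistic is bounded by a Bargmann--Fock norm of the composition of $G$ with a holomorphic map. An It\^o argument shows that this composition costs no factor depending on the dimension.

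The smoothing cannot be avoided. The unknown matrix $A$ blurs each coordinate of each residual by about $\sqrt{d/n}$, and we prove that no estimator is efficient if a fixed part of the Fisher information is destroyed by such a blur.

We use the following notation. Let $\cE$ be the space of pairs $h=(h_1,h_2)$ with $h_1\in\R^d$ and $h_2$ a symmetric matrix, and let $\cE_\C$ be its complexification. Inner products are extended bilinearly. The symbol $|\cdot|$ denotes the Euclidean (Hilbert--Schmidt) norm of vectors, matrices, pairs and tensors. In particular, $|w|^2=\E|w(\xi)|^2$ for an affine field $w$. The symbol $\|\cdot\|$ denotes the operator norm of a matrix, and $\|h\|:=|h_1|\vee\|h_2\|\le|h|$. We write $\|\cdot\|_p$ for $L_p$-norms; functions on $\R^d$ inside such norms or inside expectations are evaluated at $\xi$. The positive constants $c,C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on the quantities $a,M,s$ introduced below, unless a subscript shows further dependence.

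\section{Main results}

Fix $a\ge1$. The parameter set $\Theta$ is any non-empty closed convex subset of
$\{(\mu,A)\in\cE: a^{-1}I\preceq A\preceq aI\}$, and $L$ is the linear span of $\Theta-\Theta$. The main case is $L=\cE$. Other choices give location families, scale families and models with linear constraints on $A$.

\begin{assumption}\label{A}
For some $M\ge 1$ and all affine fields $w$, $\|\delta w\|_2^2\le M|w|^2$.
\end{assumption}

This bound on the Fisher information is assumed throughout. It requires no smoothness of $V$ beyond convexity.

For $1<s<\infty$ and $k=\lceil s\rceil-1$, let $\cF_s$ be the unit ball of $C^s$ on the $(2a)^{-1}$-neighborhood of $\Theta$ in $(\cE,\|\cdot\|)$. That is, $f,\dots,f^{(k)}$ are bounded by $1$, and $f^{(k)}$ is $(s-k)$-H\"older with constant $1$. Let $\cF_\infty$ consist of the real functionals that extend holomorphically, with $|f|\le1$, to the $(2a)^{-1}$-neighborhood of $\Theta$ in $\cE_\C$. Put
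\[
\rho:=(s-1)\wedge1,\qquad \eps:=\frac{\sqrt d+\log n}{\sqrt n},\qquad n\ge3,
\]
with the conventions $\eps^\infty=0$ and $1/\infty=0$.

Define $h_\theta\in L$ by $\cI_\theta(h_\theta,h)=f'(\theta)[h]$ for all $h\in L$; it exists by Lemma \ref{info}. The efficient influence function and its standard deviation are
\[
\psi_\theta:=\delta(A^{-1}h_\theta),\qquad \sigma_f(\theta):=\|\psi_\theta\|_2 .
\]
Let $Z\sim N(0,I_d)$ be independent of $\xi$. We measure sensitivity to noise by
\[
\omega(\varphi;r):=\bigl\|\varphi(\xi)-\E[\varphi(\xi)\mid\xi+rZ]\bigr\|_2,\qquad
\omega_f(\theta):=\omega(\psi_\theta;\eps).
\]
Note that $\omega(\cdot\,;r)$ is a seminorm dominated by $\|\cdot\|_2$. The number $\omega_f^2(\theta)$ is the Fisher information in the direction $h_\theta$ that is lost when $\eps AZ$ is added to $X$, the law of the added noise being held fixed.

\begin{proposition}\label{examples}
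(i) If $V'$ is Lipschitz with constant $M_0\ge1$, then Assumption \ref{A} holds with $M=2M_0$, and $\omega(\delta w;r)\le Mr|w|$.

(ii) Let $V(x)=\sum_iv(x_i)$, where $\int(1+t^2)v'(t)^2e^{-v(t)}dt<\infty$. Then Assumption \ref{A} holds with $M$ depending only on $v$, and $\sup_d\sup_{|w|\le1}\omega(\delta w;r)\to0$ as $r\to0$.
\end{proposition}

We now define the estimator. Split the sample into two parts whose sizes differ by at most one. Let $\bar X$ and $\hat\Sigma$ be the sample mean and covariance of the first part. The \emph{pilot} $\theta_0=(\mu_0,A_0)$ is a measurably chosen point of $\Theta$ nearest to $(\bar X,\hat\Sigma^{1/2})$ in the norm $\|\cdot\|$. Relabel the second part as $X_1,\dots,X_m$. Put
\[
R:=C_1\sqrt n\,\eps,\qquad N:=\lfloor c_1n\rfloor,\qquad r:=C_2\eps,
\]
with constants chosen in Section \ref{bias}. Let $\phi(t):=1\wedge(2-t)_+$ and $\chi(x):=\phi(|x-\mu_0|/R)$. For $\psi=\psi_{\theta_0}$, define
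\begin{equation}\label{G}
g(y):=\E[\psi(\xi)\mid\xi+rZ=y],\qquad G(x):=\E g(x+rZ).
\end{equation}
The moments are represented by $W_i:=(X_i-\mu_0,(X_i-\mu_0)(X_i-\mu_0)^T)$, with pilot value $\eta_0:=(0,A_0^2)$. For $z\in\cE_\C$ near $\eta_0$, let
\[
B(z):=(z_2-z_1z_1^T)^{-1/2},\quad \vartheta(z):=(\mu_0+z_1,B(z)^{-1}),\quad y(z,x):=B(z)(x-\mu_0-z_1).
\]
Define $\lambda\in\cE$ by $\la\lambda,h\ra=\cI_{\theta_0}(h_{\theta_0},h)-f'(\theta_0)[h]$, $h\in\cE$. It is orthogonal to $L$, so it vanishes when $L=\cE$. Consider the functions
\[
\Phi_1(z):=f(\vartheta(z)),\qquad \Phi_2(z):=\la\lambda,\vartheta(z)-\theta_0\ra,\qquad \Phi_3(z,x):=\chi(x)G(y(z,x)).
\]
Let $q_i$ be the Taylor polynomial of $\Phi_i$ in $z$ at $\eta_0$ of order $N$, except that $q_1$ has order $k$ if $s<\infty$. With $q:=q_1+q_2+q_3$, put
\begin{equation}\label{U}
\hat q:=\sum_{j=0}^N\frac1{j!}\operatorname*{Av}_{i_0,\dots,i_j}\ q^{(j)}(\eta_0,X_{i_0})[W_{i_1}-\eta_0,\dots,W_{i_j}-\eta_0].
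\end{equation}
Here derivatives are in $z$, and $\operatorname{Av}$ is the average over tuples of distinct indices in $\{1,\dots,m\}$. Project $\hat q$ onto $[-n,n]$. Repeat with the two parts interchanged, and average the two results with weights $m/n$. This is the estimator $T_f$.

\begin{theorem}\label{upper}
Let $1<s\le\infty$ and $f\in\cF_s$. If $\eps\le c$, then, for all $\theta\in\Theta$,
\[
\Bigl\|T_f-f(\theta)-n^{-1}\sum_{j=1}^n\psi_\theta(\xi_j)\Bigr\|_{L_2(\PP_\theta)}
\lesssim\frac{\omega_f(\theta)+\eps^\rho}{\sqrt n}+\eps^s .
\]
\end{theorem}

\begin{corollary}\label{eff}
Suppose $d=o(n^{1-1/s})$, and let $V$ be as in Proposition \ref{examples}, with $M_0$ or $v$ fixed. Then, uniformly in $f\in\cF_s$ and $\theta\in\Theta$,
\[
n\E_\theta(T_f-f(\theta))^2-\sigma_f^2(\theta)\to0,
\]
and the quadratic Wasserstein distance between the law of $\sqrt n(T_f-f(\theta))$ and $N(0,\sigma_f^2(\theta))$ tends to zero. In particular, this holds if $d\le n^\alpha$ with $\alpha<1$ and $s>1/(1-\alpha)$.
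\end{corollary}

The next theorem shows that no estimator avoids the term $\omega_f$.

\begin{theorem}\label{lower}
There are constants $c,C,C_0$ with the following property. Let $f\in\cF_s$, $1<s\le\infty$, $\eps\le c$ and $d\ge\log^2n$, and suppose that $\Theta$ contains the ball $\Theta_0:=\{\theta\in\cE:\|\theta-\theta_0\|\le C_0\eps\}$ around a given point $\theta_0$. Then every estimator $T=T(X_1,\dots,X_n)$ satisfies
\begin{align}
\sup_{\theta\in\Theta_0}\sqrt n\,\Bigl\|T-f(\theta)-n^{-1}\sum_{j=1}^n\psi_\theta(\xi_j)\Bigr\|_{L_2(\PP_\theta)}&\ge c\,\omega_f(\theta_0)-C\eps^\rho,\label{low1}\\
\sup_{\theta\in\Theta_0}n\E_\theta(T-f(\theta))^2&\ge\sigma_f^2(\theta_0)+c\,\omega_f^2(\theta_0)-C\Bigl(\eps^\rho+\frac1{n\eps^2}\Bigr).\label{low2}
\end{align}
Without the term $c\,\omega_f^2(\theta_0)$, bound \eqref{low2} also holds for $d<\log^2n$.
\end{theorem}

By Lemma \ref{info}, $\sigma_f$ and $\omega_f$ vary by $O(\eps^\rho)$ on $\Theta_0$. Also $n\eps^2\to\infty$, and $\sqrt n\,\eps^s\to0$ if $d=o(n^{1-1/s})$. The two theorems therefore give the following criterion.

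\begin{corollary}\label{iff}
Fix $a,M$ and $1<s\le\infty$. Let $d,V,\Theta,\theta_0$ and $f\in\cF_s$ depend on $n$, with $\Theta_0\subset\Theta$ and $\log^2n\le d=o(n^{1-1/s})$. Then
\[
\inf_T\sup_{\theta\in\Theta_0}n\E_\theta(T-f(\theta))^2-\sigma_f^2(\theta_0)\to0
\quad\Longleftrightarrow\quad \omega_f(\theta_0)\to0 .
\]
When this holds, $T_f$ attains the infimum asymptotically.
\end{corollary}

The restriction on the dimension cannot be relaxed. For smooth $V$ this is essentially Proposition 2.2 of \cite{KW}; the version below needs only Assumption \ref{A}.

\begin{proposition}\label{global}
Let $1<s<\infty$ and $C\le d\le n$, and suppose that $\Theta\supset\R^d\times\{A\}$ for some $A$. There are $f\in\cF_s$ and a finite set $\Theta_1\subset\Theta$, on which $\sigma_f=0$, such that
\[
\inf_T\max_{\theta\in\Theta_1}\|T-f(\theta)\|_{L_2(\PP_\theta)}\gtrsim(d/n)^{s/2}.
\]
\end{proposition}

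\begin{remark}
The criterion of Corollary \ref{iff} can fail for any polynomial growth of the dimension, even for a linear functional. Let $d=\lfloor n^\alpha\rfloor$ with $0<\alpha<1$, and let $\Lambda=n^\gamma$ with $(1-\alpha)/2<\gamma<1/2$. Let $t$ be the large root of $\Lambda t^2e^{-t^2/2}=1$, and let $Y$ have density proportional to $\exp(-y^2/2-\Lambda(|y|-t)_+)$. Take for the first coordinate of $\xi$ the standardized $Y$, and for the others independent standard normal variables. The event $D=\{|Y|>t\}$ has probability of order $(\Lambda t)^{-2}$, so $M$ stays bounded, by the proof of Proposition \ref{examples}(ii).

Let $f$ be a constant multiple of $A_{11}$, and let $\theta_0=(0,I)$. By symmetry and independence, $\psi_{\theta_0}$ equals $Y^2-1+\Lambda|Y|1_D$ up to a factor of order one. It satisfies Lindeberg's condition, and $\|\psi_{\theta_0}1_D\|_2\gtrsim1$. On the other hand, Lemma \ref{smooth}(iii) with $r=\eps$ gives $\|G1_D\|_2\lesssim_p\eps^{-1}\Lambda^{-1+2/p}$, which tends to zero for large $p$. Hence $\omega_f(\theta_0)\ge\|\psi_{\theta_0}-G\|_2\gtrsim1$, and the single entry $A_{11}$ has no efficient estimator.
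\end{remark}

\begin{remark}
For Gaussian $\xi$, Corollary \ref{eff} gives the efficiency threshold of \cite{K21,KZ}. For $\Theta=\R^d\times\{A\}$ it gives that of \cite{KW}, without strict convexity of $V$ or a Lipschitz condition on $V''$. Those papers also bound Orlicz norms, whereas we treat only quadratic risk. We make no claim that $T_f$ is computable in polynomial time.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. Debiasing by $U$-statistics is central to the theory of higher order influence functions \cite{RLTV}. Our treatment of $\Phi_1$ for finite $s$ follows Zhou, Li and Zhang \cite{ZLZ}, Koltchinskii and Li \cite{KL} and, most closely, Chang and Kuchibhotla \cite{CK}, who also use expansions of order $\log n$ for Gevrey functionals. Gaussian smoothing of the score goes back to Stone \cite{Stone}, and Gupta, Lee and Price \cite{GLP} used smoothed Fisher information for high-dimensional location estimation. The Hermite and Gaussian norm identities below are those of Bargmann \cite{Barg}. The proof of Theorem \ref{lower} uses a van Trees identity with data-dependent weights, in the spirit of \cite{BMZ}; see also \cite{GL}.
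\end{remark}

\section{Error bounds for the pilot estimator and the scores}

We need the following known facts. They hold with absolute constants for every isotropic log-concave vector $\xi$ in $\R^d$.
\begin{itemize}
\item[(F1)] $\Var\la H\xi,\xi\ra\le8|H|^2$ for symmetric $H$ (Letwin \cite[Theorem 1.2]{Let}). Up to the constant, this also follows from the KLS inequality \cite[Theorem 1.1]{BKL}.
\item[(F2)] $\|w\|_p\le Cp|w|$ for affine fields $w$ and $p\ge1$ (Borell's lemma; see \cite{BGVV}).
\item[(F3)] $\PP\{|\xi|\ge Ct\}\le e^{-t}$ for $t\ge\sqrt d$, and $\PP\{|\xi|\le t\sqrt d\}\le t^{c\sqrt d}$ for $0<t<c$ (Paouris \cite{P06,P12}).
\item[(F4)] For $m\ge d$, $\|m^{-1}\sum_{j\le m}\xi_j\xi_j^T-I\|\le C\sqrt{d/m}$ with probability at least $1-3e^{-c\sqrt d}$ \cite{ALPT}.
\end{itemize}

\begin{lemma}\label{pilot}
If $\eps\le c$, the pilot satisfies $\PP_\theta\{\|\theta_0-\theta\|>C\eps\}\lesssim n^{-6}$ for all $\theta\in\Theta$.
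\end{lemma}

\begin{proof}
Append $\lceil C\log^2n\rceil$ independent standard normal coordinates to each $\xi_j$ and apply (F4). Apply (F3), with $t=\sqrt d+6\log n$, to the normalized sum of the $\xi_j$, which is isotropic and log-concave. With the required probability, this gives $|\bar X-\mu|+\|\hat\Sigma-A^2\|\lesssim\eps$. Moreover, $\|\hat\Sigma^{1/2}-A\|\le a\|\hat\Sigma-A^2\|$. Passing to a nearest point of $\Theta$ at most doubles the error.
\end{proof}

Since $V$ is locally Lipschitz, integration by parts gives
\begin{equation}\label{ibp}
\E\,\varphi\,\delta w=\E\la\nabla\varphi,w\ra
\end{equation}
for compactly supported Lipschitz $\varphi$. If $\delta w\in L_2$, the use of cut-off functions extends this to locally Lipschitz $\varphi$ with $\varphi,\nabla\varphi\in L_2$. In particular, $\E\,\delta w=0$.

\begin{lemma}\label{info}
For $\theta,\theta'\in\Theta$ and $h\in\cE$,
\[
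|h|^2\lesssim\cI_\theta(h,h)\lesssim|h|^2,\qquad |h_\theta|\lesssim1,\qquad \|\psi_\theta-\psi_{\theta'}\|_2\lesssim\|\theta-\theta'\|^\rho .
\]
\end{lemma}

\begin{proof}
The upper bound on $\cI_\theta$ follows from Assumption \ref{A}. For $\varphi(x)=\la Ah_1,x\ra+\la h_2x,x\ra$, identity \eqref{ibp} gives
\[
\E\,\varphi\,\delta(A^{-1}h)=|h_1|^2+2\tr(h_2A^{-1}h_2)\gtrsim|h|^2 .
\]
By (F1), $\Var\varphi(\xi)\lesssim|h|^2$, and the Cauchy--Schwarz inequality yields the lower bound. Since $|f'(\theta)[h]|\lesssim\|h\|\le|h|$, we get $|h_\theta|\lesssim1$.

We may assume that $\|\theta-\theta'\|\le1$. We have $|A^{-1}h-A'^{-1}h|\lesssim\|\theta-\theta'\|\,|h|$. Hence, for $h\in L$,
\[
\cI_\theta(h_\theta-h_{\theta'},h)=(f'(\theta)-f'(\theta'))[h]+(\cI_{\theta'}-\cI_\theta)(h_{\theta'},h)=O(\|\theta-\theta'\|^\rho|h|).
\]
Thus $|h_\theta-h_{\theta'}|\lesssim\|\theta-\theta'\|^\rho$, and the last claim follows.
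\end{proof}

\begin{lemma}\label{smooth}
Let $\psi=\delta w$ for an affine field $w$, let $r>0$, and define $G$ by \eqref{G}.
\begin{itemize}
\item[(i)] $\omega(\varphi;r)\le r\|\nabla\varphi\|_2$ for every locally Lipschitz $\varphi\in L_2$.
\item[(ii)] $G$ is entire, $\E G=0$, and
\begin{equation}\label{parseval}
\|\psi-G\|_2^2+\sum_{j\ge1}\frac{r^{2j}}{j!}\|\nabla^jG\|_2^2=\omega^2(\psi;r)=\E\,\psi(\psi-G).
\end{equation}
Moreover, $|G(x+z)|\le G^*(x)e^{|z|^2/(2r^2)}$ for $x\in\R^d$, $z\in\C^d$, where $\|G^*\|_2\le\|\psi\|_2$.
\item[(iii)] $\|G\|_p\lesssim_p|w|/r$ for all $p\ge1$.
\item[(iv)] $\omega(\psi;tr)\le(1+t)\,\omega(\psi;r)$ for all $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Given $\xi+rZ=y$, the vector $\xi$ has density proportional to $\exp(-V(x)-|x-y|^2/(2r^2))$. By the Brascamp--Lieb inequality, its Poincar\'e constant is at most $r^2$.

(ii) Put $G^*(x):=(\E g^2(x+rZ))^{1/2}$, so that $\|G^*\|_2=\|g(\xi+rZ)\|_2\le\|\psi\|_2$. If $G^*(x)<\infty$, then
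\[
G(x+z)=\E\,g(x+rZ)\exp\Bigl(\frac{\la z,Z\ra}r-\frac{\la z,z\ra}{2r^2}\Bigr).
\]
So $G$ is entire. The exponential is the generating function of the Hermite polynomials, and Parseval's identity reads $\sum_{j\ge0}r^{2j}|\nabla^jG(x)|^2/j!=G^*(x)^2$. The growth bound follows by the Cauchy--Schwarz inequality. The first equality in \eqref{parseval} is the bias-variance decomposition of $\E(\psi(\xi)-g(\xi+rZ))^2$ given $\xi$. The second holds because $\E\psi G=\E g^2(\xi+rZ)$. Finally, $\E G=\E\psi=0$.

(iii) Applying \eqref{ibp} to $\varphi(x)=\exp(-|y-x|^2/(2r^2))$ gives $g(y)=r^{-1}\E[\la Z,w(\xi)\ra\mid\xi+rZ=y]$. Now use Jensen's inequality and (F2).

(iv) By (i), $\omega(\psi;tr)\le\|\psi-G\|_2+tr\|\nabla G\|_2$. Apply \eqref{parseval}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
(i) The function $\delta w$ and its gradient $V''w+w_2^TV'$ have polynomial growth. By \eqref{ibp}, $\E V'V'^T=\E V''\preceq M_0I$. Hence $\|\nabla\delta w\|_2\le2M_0|w|$ and $\|\delta w\|_2^2=\E\la\nabla\delta w,w\ra\le2M_0|w|^2$. Lemma \ref{smooth}(i) bounds $\omega$.

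(ii) For $w=(b,K)$,
\[
\delta w(x)=\sum_ib_iv'(x_i)+\sum_iK_{ii}(x_iv'(x_i)-1)+\sum_{i\ne j}K_{ij}v'(x_i)x_j .
\]
The three functions $v'(t)$, $tv'(t)-1$ and $t$ are centered and square integrable. So the terms within each sum are orthogonal, except for the pairs $(i,j),(j,i)$. This gives Assumption \ref{A}. Conditioning on $\xi+rZ$ acts on each coordinate separately. The same orthogonality thus bounds $\omega(\delta w;r)/|w|$ by a constant multiple of the sum of the one-dimensional sensitivities of the three functions. These tend to zero as $r\to0$, by Lemma \ref{smooth}(i) and the density of Lipschitz functions in $L_2$.
\end{proof}

\section{Variance bounds}

Let $\zeta_t$ be a standard complex Brownian motion in $\cE_\C$, and put $\zeta:=\zeta_1$. In an orthonormal basis of $\cE$, its coordinates are independent and have second absolute moment $t$. Monomials in $\zeta$ are orthogonal. Hence, for a polynomial $Q$ with values in a Hilbert space,
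\begin{equation}\label{fock}
\E|Q(\eta+\tau\zeta)-Q(\eta)|^2=\sum_{j\ge1}\frac{\tau^{2j}}{j!}|\nabla^jQ(\eta)|^2 .
\end{equation}
Our first result bounds the nonlinear part of \eqref{U} by such norms, with constants that do not depend on the degree.

\begin{proposition}\label{ustat}
Let $X,X_1,\dots,X_m$ be i.i.d.\ and independent of $\zeta$, $m\ge2$. Let $W_i=W(X_i)\in\cE$ have mean $\eta$ and covariance operator at most $\kappa I$, and put $\tau^2:=4\kappa/m$. Let $q(z,x)$ be a polynomial in $z$ of degree at most $N\le m/2$ with square integrable coefficients. Write $\bar q(z):=\E q(z,X)$ and $q^\circ:=q-\bar q$. Then the statistic \eqref{U} satisfies
\begin{align*}
&\Bigl\|\hat q-\frac1m\sum_{i=1}^m\bigl(q(\eta,X_i)+\la\nabla\bar q(\eta),W_i-\eta\ra\bigr)\Bigr\|_2\\
&\qquad\le m^{-1/2}\|q^\circ(\eta+\tau\zeta,X)-q^\circ(\eta,X)\|_2+\tau\|\nabla\bar q(\eta+\tau\zeta)-\nabla\bar q(\eta)\|_2 .
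\end{align*}
\end{proposition}

\begin{proof}
For fixed $q$, the derivative of \eqref{U} in $\eta_0$ is a telescoping sum that equals zero. So we may replace $\eta_0$ by $\eta$. Now substitute $q=\bar q+q^\circ$. The $j$-th term for $\bar q$ is a completely degenerate $U$-statistic of order $j$, and the $j$-th term for $q^\circ$ is one of order $j+1$. The terms $j=0,1$ for $\bar q$ and $j=0$ for $q^\circ$ make up the subtracted sum.

Completely degenerate $U$-statistics of different orders are orthogonal. One of order $l$ has variance at most $\binom ml^{-1}$ times the second moment of its kernel. Also, $\E(S[W_1-\eta,\dots,W_j-\eta])^2\le\kappa^j|S|^2$ for every $j$-linear form $S$. Since $m-j\ge m/2$, the remaining terms for $\bar q$ have total variance at most
\[
\sum_{j\ge2}\Bigl(\frac{2\kappa}m\Bigr)^j\frac{|\nabla^j\bar q(\eta)|^2}{j!}\le\tau^2\sum_{j\ge1}\frac{\tau^{2j}}{j!}|\nabla^{j+1}\bar q(\eta)|^2 .
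\]
Those for $q^\circ$ have total variance at most
\[
\sum_{j\ge1}\frac{j+1}m\Bigl(\frac{2\kappa}m\Bigr)^j\frac{\E|\nabla^jq^\circ(\eta,X)|^2}{j!}\le\frac1m\sum_{j\ge1}\frac{\tau^{2j}}{j!}\E|\nabla^jq^\circ(\eta,X)|^2 .
\]
It remains to use \eqref{fock}.
\end{proof}

The next lemma controls these norms under composition.

\begin{lemma}\label{comp}
Let $O\subset\cE_\C$ be a bounded open set containing $0$. Let $D$ be a $\C^d$-valued holomorphic map near the closure of $O$, with $D(0)=0$ and $|D'(z)h|\le r|h|$ for $z\in O$, $h\in\cE_\C$. Put $\Omega:=\{\zeta_t\in O\text{ for all }t\le1\}$. Then, for every entire function $F$ on $\C^d$,
\[
\E|F(D(\zeta))|^21_\Omega\le\sum_{j\ge0}\frac{r^{2j}}{j!}|\nabla^jF(0)|^2 .
\]
\end{lemma}

\begin{proof}
By Fatou's lemma applied to the Taylor polynomials of $F$, we may assume that $F$ is a polynomial. Let $t_*$ be the exit time from $O$, and put $e_j(t):=\E|\nabla^jF(D(\zeta_{t\wedge t_*}))|^2$. It\^o's formula for a holomorphic function of $\zeta_t$ has no drift term. The It\^o isometry and the chain rule therefore give
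\[
e_j(t)=|\nabla^jF(0)|^2+\E\int_0^{t\wedge t_*}\bigl|(\nabla^jF\circ D)'(\zeta_{t'})\bigr|^2dt'\le|\nabla^jF(0)|^2+r^2\int_0^te_{j+1}(t')\,dt' .
\]
Since $e_j=0$ for large $j$, iteration bounds $e_0(1)$ by the stated sum.
\end{proof}

We record two more facts. First, if a Hilbert space valued polynomial $Q$ has degree at most $N$ and $\PP(\Omega^c)\le9^{-N}/4$, then
\begin{equation}\label{restrict}
\E|Q(\zeta)|^2\le2\,\E|Q(\zeta)|^21_\Omega .
\end{equation}
Indeed, Gaussian hypercontractivity gives $(\E|Q(\zeta)|^4)^{1/2}\le3^N\E|Q(\zeta)|^2$, so $\Omega^c$ contributes at most half of $\E|Q(\zeta)|^2$.

Second, a standard real Gaussian vector $\Gamma$ in $\cE$ satisfies $\E\|\Gamma\|^2\lesssim d$. Hence every linear map $S$ from $\cE$ to a Euclidean space satisfies
\begin{equation}\label{HS}
|S|^2=\E|S\Gamma|^2\lesssim d\sup_{\|h\|\le1}|Sh|^2 .
\end{equation}
Applying this to $j-1$ of the arguments, we get $|S|^2\lesssim_jd^{j-1}$ for a $j$-linear form $S$ of norm at most one on $(\cE,\|\cdot\|)$.

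\section{Bias reduction}\label{bias}

In this section we prove Theorem \ref{upper}. Until the last step, we condition on a pilot with $\|\theta_0-\theta\|\le C\eps$. By translation, we take $\mu_0=0$, so that $|\mu|\lesssim\eps$. Then
\[
\eta:=\E W_1=(\mu,A^2+\mu\mu^T),\qquad\|\eta-\eta_0\|\lesssim\eps,\qquad\vartheta(\eta)=\theta,\qquad y(\eta,X)=\xi .
\]
By (F1), the covariance operator of $W_1$ is at most $\kappa I$, with $\kappa$ depending only on $a$. Put $\tau^2:=4\kappa/m$. By Lemma \ref{info}, $|\lambda|\lesssim1$ and $\|\psi\|_2\lesssim1$. We abbreviate $\omega_0:=\omega(\psi;r)$. Using (F3), choose $C_1\ge1$ so that
\begin{equation}\label{tail}
\PP\{|X|>R\}\le n^{-6}.
\end{equation}

\begin{lemma}\label{calc}
There is $b>0$, depending only on $a$, with the following property. Put $\cB_t:=\{z\in\cE_\C:\|z-\eta_0\|\le tb\}$. The maps $B$ and $\vartheta$ are holomorphic near $\cB_6$. On $\cB_6$, we have $\|B(z)\|\lesssim1$, $\|\vartheta(z)-\theta_0\|\le(4a)^{-1}$ and, for $F\in\{B,\vartheta\}$ and $j\ge1$,
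\[
\|F^{(j)}(z)[h^1,\dots,h^j]\|\lesssim_j\prod_{i\ge1}\|h^i\|,\qquad
|F^{(j)}(z)[h^1,\dots,h^j]|\lesssim_j|h^1|\prod_{i\ge2}\|h^i\| .
\]
\end{lemma}

\begin{proof}
For $S=z_2-z_1z_1^T$, write $S^{\pm1/2}=(2\pi i)^{-1}\oint t^{\pm1/2}(tI-S)^{-1}dt$, along the contour at distance $a^{-2}/2$ from $[a^{-2},a^2]$. If $\|S-A_0^2\|\le a^{-2}/4$, the resolvents have norm at most $4a^2$. Their derivatives are sums of products of resolvents and derivatives of $S$. Such a product is bounded in Hilbert--Schmidt norm by the Hilbert--Schmidt norm of any one factor times the operator norms of the others. This gives the derivative bounds, and the remaining claims hold for small $b$.
\end{proof}

Let $\Omega:=\{\tau\|\zeta_t\|<b\text{ for all }t\le1\}$. For small $\eps$ we have $\eta\in\cB_1$, so $\eta+\tau\zeta\in\cB_2$ on $\Omega$. We also have $\tau\E\|\zeta\|\le b/2$. L\'evy's maximal inequality and Gaussian concentration then give $\PP(\Omega^c)\le2e^{-c'n}$, with $c'>0$ depending only on $a$. Choose $c_1$ so that $N\le m/2$ and \eqref{restrict} applies. Note that $n$ is large when $\eps$ is small.

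By Lemma \ref{calc},
\begin{equation}\label{dy}
|\partial_zy(z,x)[h]|\lesssim R\|h\|\qquad\text{for }z\in\cB_6,\ |x|\le2R .
\end{equation}
We take $C_2\ge1$ large enough for the next two lemmas, and only afterwards fix the constant in the condition $\eps\le c$.

\begin{lemma}\label{taylor}
For $i=2,3$, and also for $i=1$ if $s=\infty$,
\[
\sup_{z\in\cB_2}\bigl(|q_i-\Phi_i|+|\nabla q_i-\nabla\Phi_i|\bigr)(z,X)\lesssim\frac{1+G^*(\xi)}n .
\]
\end{lemma}

\begin{proof}
On $\cB_6$ we have $|\Phi_2|\lesssim\sqrt d$, and $|\Phi_1|\le1$ if $s=\infty$. If $\chi(X)\ne0$, then $|y(z,X)-\xi|\lesssim R$ by \eqref{dy}. Lemma \ref{smooth}(ii) gives
\[
|\Phi_3(z,X)|\le G^*(\xi)e^{CR^2/r^2}=G^*(\xi)e^{CC_1^2n/C_2^2}\le2^{N/2}G^*(\xi)
\]
for large $C_2$. Apply Cauchy's estimates on complex lines through $\eta_0$. They bound the Taylor remainder on $\cB_3$ by $2^{-N}$ times the supremum of the function on $\cB_6$. A second application bounds the gradient of the remainder on $\cB_2$.
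\end{proof}

Write $\bar\Phi_3(z):=\E\Phi_3(z,X)$.

\begin{lemma}\label{key}
We have
\begin{align}
\bigl\|\bigl(G(y(\eta+\tau\zeta,X))-G(\xi)\bigr)1_{\{|X|\le2R\}}1_\Omega\bigr\|_2&\le\omega_0,\label{key1}\\
\bigl\|\bigl(\nabla\bar\Phi_3(\eta+\tau\zeta)-\nabla\bar\Phi_3(\eta)\bigr)1_\Omega\bigr\|_2&\lesssim\omega_0+\eps,\label{key2}\\
|\nabla(\Phi_1+\Phi_2+\bar\Phi_3)(\eta)|&\lesssim\omega_0+\eps^\rho.\label{key3}
\end{align}
\end{lemma}

\begin{proof}
Fix $X$ with $|X|\le2R$, and put $D(z):=y(\eta+\tau z,X)-\xi$. By \eqref{dy}, $|D'(z)h|\le C\tau R|h|$ for $\tau\|z\|<b$. This is at most $r|h|$ for large $C_2$, because $\tau R\lesssim\eps$. Apply Lemma \ref{comp} to $F=G(\xi+\cdot)-G(\xi)$, average over $\xi$, and use \eqref{parseval}. This proves \eqref{key1}.

For \eqref{key2}, we move the derivative from $G$ to the density. Put $\varphi_z(x):=G(y(z,\mu+Ax))$ and $\tilde\chi(x):=\chi(\mu+Ax)$, so that $\varphi_\eta=G$. The chain rule gives $\partial_z\varphi_z[h]=\la\nabla\varphi_z,w_{z,h}\ra$, where
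\[
w_{z,h}(x):=A^{-1}B(z)^{-1}B'(z)[h](\mu+Ax-z_1)-A^{-1}h_1 .
\]
By Lemma \ref{calc}, these complex affine fields satisfy, for $z\in\cB_2$,
\[
|w_{z,h}|\lesssim|h|,\qquad|w_{z,h}-w_{\eta,h}|\lesssim\|z-\eta\|\,|h| .
\]
Set $Sw:=\tilde\chi\,\delta w-\la\nabla\tilde\chi,w\ra$. This function vanishes where $|\mu+Ax|>2R$, and $\|Sw\|_2\lesssim|w|$. By \eqref{ibp} applied to $\tilde\chi\varphi_z$,
\begin{equation}\label{grad}
\bar\Phi_3'(z)[h]=\E\,\tilde\chi\la\nabla\varphi_z,w_{z,h}\ra=\E\,\varphi_z\,Sw_{z,h}.
\end{equation}
Therefore $\bar\Phi_3'(z)[h]-\bar\Phi_3'(\eta)[h]=\E(\varphi_z-G)Sw_{z,h}+\E\,G\,S(w_{z,h}-w_{\eta,h})$, and
\[
|\nabla\bar\Phi_3(z)-\nabla\bar\Phi_3(\eta)|\lesssim\|(\varphi_z-G)1_{\{|X|\le2R\}}\|_2+\|z-\eta\| .
\]
Substitute $z=\eta+\tau\zeta$. Then \eqref{key1} and $\tau^2\E\|\zeta\|^2\lesssim\eps^2$ give \eqref{key2}.

Finally, let $\dot h:=\vartheta'(\eta)h$. Then $|\dot h|\lesssim|h|$ and $w_{\eta,h}=-A^{-1}\dot h$. By \eqref{parseval}, $\|\nabla G\|_2\lesssim r^{-1}\le\sqrt n$. At $z=\eta$, H\"older's inequality, (F2) and \eqref{tail} thus allow us to drop $\tilde\chi$ from the middle term of \eqref{grad}, at a cost $O(|h|/n)$. By \eqref{ibp}, $\bar\Phi_3'(\eta)[h]=-\E\,G\,\delta(A^{-1}\dot h)+O(|h|/n)$. By the definition of $\lambda$, the derivative in \eqref{key3} in the direction $h$ equals
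\[
(f'(\theta)-f'(\theta_0))[\dot h]+\E\,\psi\,\delta\bigl((A_0^{-1}-A^{-1})\dot h\bigr)+\E(\psi-G)\,\delta(A^{-1}\dot h)+O(|h|/n).
\]
The first three terms are $O(\eps^\rho|h|)$, $O(\eps|h|)$ and $O(\omega_0|h|)$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We first bound the right-hand side of Proposition \ref{ustat}. Only $q_3$ contributes to $q^\circ$, and centering does not increase an $L_2$-norm. So \eqref{restrict}, Lemma \ref{taylor} and \eqref{key1} give
\[
\|q^\circ(\eta+\tau\zeta,X)-q^\circ(\eta,X)\|_2\lesssim\omega_0+n^{-1}.
\]
Next, for $i=1,2,3$,
\[
\|\nabla\bar q_i(\eta+\tau\zeta)-\nabla\bar q_i(\eta)\|_2\lesssim\omega_0+\eps .
\]
For $i=3$, this follows from \eqref{restrict}, Lemma \ref{taylor} and \eqref{key2}. The same argument works for $i=2$, and for $i=1$ if $s=\infty$, since in these cases $|\nabla\Phi_i(z)-\nabla\Phi_i(\eta)|\lesssim\|z-\eta\|$ on $\cB_2$, by Lemma \ref{calc} and Cauchy's estimates. If $s<\infty$, then $\Phi_1$ has bounded $C^s$-norm on the real part of $\cB_2$. Hence $|\nabla^jq_1(\eta)|^2\lesssim d^{j-1}$ for $1\le j\le k$, by \eqref{HS}, and the claim follows from \eqref{fock}.

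We turn to the linear terms. If $s<\infty$, Taylor's formula gives
\[
|q_1(\eta)-f(\theta)|\lesssim\eps^s,\qquad|\nabla q_1(\eta)-\nabla\Phi_1(\eta)|\lesssim\eps^{s-1}.
\]
The other Taylor errors are covered by Lemma \ref{taylor}. So \eqref{key3} yields $|\nabla\bar q(\eta)|\lesssim\omega_0+\eps^\rho$. Further, $\Phi_2(\eta)=0$, because $\theta-\theta_0\in L$. By Lemma \ref{smooth}(iii) and \eqref{tail}, $\|\Phi_3(\eta,X)-G(\xi)\|_2\lesssim r^{-1}n^{-3/2}\le n^{-1}$. Hence
\[
\|q(\eta,X)-f(\theta)-G(\xi)\|_2\lesssim\eps^s+n^{-1}.
\]
Put $\bar G:=m^{-1}\sum_{i\le m}G(\xi_i)$. Since $n^{-1}\le\eps^\rho/\sqrt n$, Proposition \ref{ustat} gives
\begin{equation}\label{almost}
\|\hat q-f(\theta)-\bar G\|_2\lesssim n^{-1/2}(\omega_0+\eps^\rho)+\eps^s .
\end{equation}

Projection onto $[-n,n]$ is $1$-Lipschitz, and it moves $f(\theta)+\bar G$ by at most $\bar G^2/(n-1)$. As $\|\bar G\|_4^2\lesssim\|G\|_4^2/m\lesssim1$, bound \eqref{almost} also holds for the projected value of $\hat q$. By Lemmas \ref{info} and \ref{smooth},
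\[
\|G-\psi_\theta\|_2\lesssim\omega_0+\eps^\rho,\qquad\omega_0\lesssim\omega_f(\theta)+\eps^\rho .
\]
Both $G$ and $\psi_\theta$ are centered. So in \eqref{almost} we may replace $\bar G$ by $m^{-1}\sum_{i\le m}\psi_\theta(\xi_i)$ and $\omega_0$ by $\omega_f(\theta)$.

It remains to remove the conditioning. When the pilot is inaccurate, the conditional $L_2$-error is $O(n)$, because of the projection. By Lemma \ref{pilot}, this event contributes $O(n^{-2})$ to the unconditional $L_2$-error. Averaging over the two parts of the sample completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{eff}]
By Proposition \ref{examples}, the bound of Theorem \ref{upper} is uniformly $o(n^{-1/2})$. This gives the first claim. By Lemma \ref{smooth} with a small fixed $r$, the functions $\psi_\theta$ are uniformly close in $L_2$ to centered functions with uniformly bounded fourth moments. For those, Lyapunov's theorem gives convergence in law, and the second moments of the normalized sums match those of the normal approximations. This implies the second claim.
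\end{proof}

\section{Minimax lower bounds}

In this section $\theta_0$ is the fixed point of Theorem \ref{lower}, and again we take $\mu_0=0$. Write $\psi:=\psi_{\theta_0}=\delta w$, where $|w|\lesssim1$, and
\[
\sigma:=\sigma_f(\theta_0),\qquad\omega:=\omega_f(\theta_0),\qquad\bar\omega:=\omega+\eps,\qquad\la x\ra:=(1+|x|^2)^{1/2}.
\]
Let $G$ be given by \eqref{G} with $r=\eps$. The idea is to write the unstable part $\psi-G$, approximately, as $\delta U$ for a very small field $U$. A change of the parameter of negligible cost then moves a given residual along $U$ while keeping the data fixed.

\begin{lemma}\label{field}
If $d\ge\log^2n$, there is a smooth compactly supported field $U$ on $\R^d$ such that
\[
\|\delta U-(\psi-G)\|_2\lesssim\eps\bar\omega,\qquad\bigl\|(1+d\la\xi\ra^{-2})U(\xi)\bigr\|_2\lesssim\eps\bar\omega .
\]
\end{lemma}

\begin{proof}
For smooth compactly supported $\varphi$, Lemma \ref{smooth}(i) gives
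\[
|\E(\psi-G)\varphi|=\bigl|\E\operatorname{Cov}(\psi(\xi),\varphi(\xi)\mid\xi+\eps Z)\bigr|\le\eps\omega\|\nabla\varphi\|_2 .
\]
By the Riesz representation theorem, there is a field $U_0$ with $\|U_0\|_2\le\eps\omega$ and $\delta U_0=\psi-G$ in the weak sense.

By (F3), there is an absolute constant $t>0$ with $\PP\{|\xi|\le2t\sqrt d\}\le n^{-12}$. Let $\chi_1(x):=\phi(|x|/(t\sqrt d))$ and $U:=(1-\chi_1)U_0+\chi_1w$. Then
\[
\delta U=\psi-G+\chi_1G+\la\nabla\chi_1,U_0-w\ra .
\]
By Lemma \ref{smooth}(iii) and (F2), the restrictions of $G$ and $w$ to the support of $\chi_1$ have $L_2$-norms $O(n^{-3}/\eps)$ and $O(n^{-3})$. Also $|\nabla\chi_1|\lesssim1$, and $d\la x\ra^{-2}\lesssim1$ where $\chi_1\ne1$. So $U$ satisfies both bounds. Finally, cut $U$ off far from the origin and mollify it. Since $V$ and $V'$ are locally bounded, this changes $U$ and $\delta U$ arbitrarily little in $L_2$.
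\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
\emph{Step 1: the parametrization.}
Use the parameter $\beta:=(A^{-1}\mu,A^{-1})\in\cE$, and let $\beta_0$ correspond to $\theta_0$. Define $J_x:\cE\to\R^d$ by $J_xh:=h_2x-h_1$. Then $\xi_j=J_{X_j}\beta$. The score $\ell_\beta\in\cE$, as a function of $\xi$, is given by
\[
\la\ell_\beta,h\ra=-\delta\bigl(x\mapsto J_{\mu+Ax}h\bigr).
\]
Put $F(\beta):=f(\theta)$, and let $h_*$ be the image of $h_{\theta_0}$ under the derivative of $\theta\mapsto\beta$ at $\theta_0$. Then $|h_*|\lesssim1$, $\la\ell_{\beta_0},h_*\ra=\psi$ and $\la\nabla F(\beta_0),h_*\ra=\sigma^2$.

Let $\gamma$ be the normal law on $\cE$ with mean $\beta_0$ and covariance $n^{-1}I+\eps^2h_*\otimes h_*$. Its inverse covariance $Q$ satisfies $Q\preceq nI$ and $\la Qh_*,h_*\ra\le\eps^{-2}$. Choose $C_3$ so that $\gamma\{\|\beta-\beta_0\|\le C_3\eps\}\ge1/2$. Put $\cK:=\{\|\beta-\beta_0\|\le2C_3\eps\}$, and choose $C_0$ so that $\beta\in\cK$ implies $\theta\in\Theta_0$. On $\cK$,
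\begin{equation}\label{score}
\|\la\ell_\beta,h\ra\|_2\lesssim|h|,\qquad\|\la\ell_\beta-\ell_{\beta_0},h\ra\|_2\lesssim\eps|h|,\qquad|\nabla F(\beta)-\nabla F(\beta_0)|\lesssim\eps^\rho .
\end{equation}

\emph{Step 2: the prior and a van Trees identity.}
Let $\chi_0(\beta):=\phi(\|\beta-\beta_0\|/(C_3\eps))$. The prior $\Pi$ is the probability measure proportional to $\chi_0^2\gamma$; denote its density by $\pi$. For a field $v$ on $\cE$, put $\dv_\Pi v:=\dv v+\la v,\nabla\log\pi\ra$, and define $\dv_\gamma$ in the same way. We have $\chi_0\dv_\Pi v=\dv_\gamma(\chi_0v)+\la v,\nabla\chi_0\ra$ and $|\nabla\chi_0|\lesssim\eps^{-1}$. The Gaussian identity $\int(\dv_\gamma u)^2d\gamma=\int(\la Qu,u\ra+\tr((\nabla u)^2))d\gamma$ therefore gives
\begin{equation}\label{prior}
\int(\dv_\Pi v)^2d\Pi\lesssim\int_\cK\bigl(\la Qv,v\ra+\eps^{-2}|v|^2+|\nabla v|^2\bigr)d\gamma .
\end{equation}

From now on, $\beta\sim\Pi$ is independent of $\xi_1,\dots,\xi_n$, and $X_j$ is regarded as a function of $(\beta,\xi_j)$. We write $\E_\xi$ for the expectation at fixed $\beta$. We may assume that $\E T^2<\infty$. For a smooth $\cE$-valued function $v(\beta,\xi_1,\dots,\xi_n)$, put
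\[
D_v:=\dv_\Pi v-\sum_{j=1}^n\delta_j(J_{X_j}v),
\]
where $\dv_\Pi$ acts on $\beta$ and $\delta_j$ acts on $\xi_j$. For the two choices of $v$ below, $D_v\in L_2$ and each $\delta_j$-term has $\E_\xi$-mean zero. Then
\begin{equation}\label{vT}
\E(T-F(\beta))D_v=\E\la\nabla F(\beta),v\ra .
\end{equation}
Indeed, $D_v$ is the divergence of the field $(v,J_{X_1}v,\dots,J_{X_n}v)$ with respect to the law of $(\beta,\xi_1,\dots,\xi_n)$. Since $\xi_j=J_{X_j}\beta$, every $X_j$ is constant along this field. So $\E TD_v=0$ for smooth compactly supported $T$, and by density for all $T\in L_2$. Integration by parts in $\beta$ gives $\E FD_v=-\E\la\nabla F,v\ra$.

\emph{Step 3: nearly efficient estimators are nearly linear.}
Put $\bar\psi:=n^{-1}\sum_j\psi(\xi_j)$ and
\[
\mathcal R:=n\E(T-F(\beta))^2,\qquad\Delta^2:=n\E(T-F(\beta)-\bar\psi)^2,\qquad\eps_1:=\eps^\rho+(n\eps^2)^{-1}.
\]
Take $v=h_*$, so that $D_v=\dv_\Pi h_*+\sum_j\la\ell_\beta(\xi_j),h_*\ra$. By \eqref{score}, \eqref{prior} and \eqref{vT},
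\[
\E(T-F)D_v=\sigma^2+O(\eps_1),\qquad n^{-1}\E D_v^2=\sigma^2+O(\eps_1),\qquad n\E(D_v/n-\bar\psi)^2\lesssim\eps_1 .
\]
The first two relations give $n\E(T-F-D_v/n)^2=\mathcal R-\sigma^2+O(\eps_1)$. With the third, we get
\begin{equation}\label{step3}
\Delta^2\le2(\mathcal R-\sigma^2)+C\eps_1 .
\end{equation}
This proves the last claim of the theorem.

\emph{Step 4: a second field.}
Now let $d\ge\log^2n$, so that $\eps^2\le4d/n$. Take $U$ from Lemma \ref{field}. Then
\begin{equation}\label{Ubounds}
\|\la\xi\ra^{-1}U\|_2\lesssim\bar\omega/\sqrt n,\qquad\|\la\xi\ra^{-2}U\|_2\lesssim\eps\bar\omega/d,\qquad\|\delta U\|_2\lesssim\bar\omega .
\end{equation}
Let $H_x:=J_xJ_x^T=(1+|x|^2/2)I+xx^T/2$. With $X=\mu+A\xi$, define
\[
u(\beta,\xi):=J_X^TH_X^{-1}U(\xi),\qquad\bar u(\beta):=\E_\xi u(\beta,\xi),\qquad u_*:=\int\bar u\,d\Pi .
\]
Thus $J_Xu=U(\xi)$.

Let $\partial$ denote the derivative in $\beta\in\cK$, at fixed $\xi$, along a direction $h$ with $\|h\|\le1$. Then $\partial X=\dot\mu+\dot A\xi$, with $|\dot\mu|+\|\dot A\|\lesssim1$. Moreover, $\la X\ra$ and $\la\xi\ra$ are comparable. So $J_X$ and $\partial J_X$ have norms $O(\la\xi\ra)$ as operators between Euclidean spaces, and $\|H_X^{-1}\|+\|\partial H_X^{-1}\|\lesssim\la\xi\ra^{-2}$. It follows that
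\[
|u|+|\partial u|\lesssim\la\xi\ra^{-1}|U(\xi)| .
\]
For the mean, isotropy gives a better bound. For $h'\in\cE$ we have $\E_\xi|J_Xh'|^2+\E_\xi|\partial J_Xh'|^2\lesssim|h'|^2$. Therefore
\[
|\la\partial\bar u,h'\ra|=\bigl|\E_\xi\la U,\partial(H_X^{-1}J_Xh')\ra\bigr|\lesssim\|\la\xi\ra^{-2}U\|_2\,|h'| .
\]
Combining these bounds with \eqref{Ubounds} and \eqref{HS}, we obtain, uniformly on $\cK$,
\begin{equation}\label{ubounds}
\E_\xi|u|^2\lesssim\frac{\bar\omega^2}n,\qquad\E_\xi|\nabla_\beta u|^2\lesssim\frac{d\bar\omega^2}n,\qquad|\nabla\bar u|^2\lesssim\frac{\bar\omega^2}n,\qquad|\bar u-u_*|\lesssim\frac{\bar\omega}n .
\end{equation}

Take $v:=\sum_i(u(\beta,\xi_i)-u_*)$. Since $v-u(\beta,\xi_j)$ does not depend on $\xi_j$,
\begin{equation}\label{Dv}
D_v=\dv_\Pi v-\sum_j\delta U(\xi_j)+\sum_{i\ne j}\la\ell_\beta(\xi_j),u(\beta,\xi_i)-\bar u(\beta)\ra+\sum_j\la\ell_\beta(\xi_j),e(\beta)\ra,
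\end{equation}
where $e:=(n-1)(\bar u-u_*)-u_*$. By \eqref{ubounds}, $|e|\lesssim\bar\omega$ and $|\int e\,d\Pi|=|u_*|\lesssim\eps\bar\omega$.

\emph{Step 5: conclusion.}
Each of the four terms in \eqref{Dv} has $L_2$-norm $O(\sqrt n\,\bar\omega)$. For the first term, this follows from \eqref{prior}, because
\[
\E_\xi|v|^2\le n\E_\xi|u|^2+n^2|\bar u-u_*|^2\lesssim\bar\omega^2,\qquad
\E_\xi|\nabla_\beta v|^2\le n\E_\xi|\nabla_\beta u|^2+n^2|\nabla\bar u|^2\lesssim n\bar\omega^2 .
\]
Given $\beta$, the second and fourth terms are sums of i.i.d.\ centered variables of variance $O(\bar\omega^2)$. The third is a completely degenerate sum whose kernel has second moment $O(\bar\omega^2/n)$.

The first term of \eqref{Dv} has mean zero given $\xi_1,\dots,\xi_n$, and the third is degenerate. So both are orthogonal to $\bar\psi$. By \eqref{parseval}, Lemma \ref{field}, \eqref{score} and the bounds on $e$,
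\[
\E\bar\psi D_v=-\E\,\psi\,\delta U+\int\la\E_\xi\psi\ell_\beta,e(\beta)\ra\,d\Pi=-\omega^2+O(\eps\bar\omega).
\]
Since $\bar u-u_*$ has prior mean zero, \eqref{vT} gives
\[
\E(T-F)D_v=n\int\la\nabla F(\beta)-\nabla F(\beta_0),\bar u(\beta)-u_*\ra\,d\Pi=O(\eps^\rho\bar\omega).
\]
Subtracting the two relations, we find
\[
\omega^2\le\E(T-F-\bar\psi)D_v+C\eps^\rho\bar\omega\lesssim(\Delta+\eps^\rho)\bar\omega .
\]
As $\bar\omega^2\le2\omega^2+2\eps\bar\omega$, it follows that $\omega\le\bar\omega\lesssim\Delta+\eps^\rho$. This gives \eqref{low1}, because replacing $\psi$ by $\psi_\theta$ changes $\Delta$ by $O(\eps^\rho)$. Together with \eqref{step3}, it gives \eqref{low2}.
\end{proof}

The last proof uses bump functions on a packing, as in \cite{Nem,KZ}. A random packing allows us to do without pairwise bounds on the Kullback--Leibler divergence.

\begin{proof}[Proof of Proposition \ref{global}]
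Let $t^2:=(1000a^2Mn)^{-1}$ and $\mu\sim N(0,t^2I)$. Let $\bar P$ be the marginal law of the sample when $\theta=(\mu,A)$. Apply the Gaussian logarithmic Sobolev inequality to the posterior of $\mu$, and average over the sample. The trace of the Fisher information for $\mu$ is at most $na^2Md$, so
\[
\E\,\mathrm{KL}(P_{(\mu,A)}^{\otimes n}\,\|\,\bar P)\le\tfrac12t^2na^2Md=d/2000 .
\]
Draw $K=\lceil e^{d/100}\rceil$ independent copies $\mu_j$ of $\mu$, and put $b:=t\sqrt d\le1$. For $i\ne j$, $\PP\{|\mu_i-\mu_j|\le b\}\le e^{-d/16}$. So, for large $d$, some realization is $b$-separated and has average divergence from $\bar P$ at most $d/1000$. Fix it, and let $\Theta_1:=\{(\mu_j,A):j\le K\}$. Let the index $j$ be uniform, and let $j'$ be drawn from its posterior. By Fano's inequality,
\[
\PP\{j'=j\}\le(d/1000+\log2)/\log K\le1/2 .
\]

Let $\varphi$ be a smooth function that equals $1$ near $0$ and vanishes on $[1/16,\infty)$. For signs $e_1,\dots,e_K$, put
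\[
f(\theta):=c\,b^s\sum_{j\le K}e_j\varphi(|\mu-\mu_j|^2/b^2).
\]
The supports of the summands are $b/2$-separated, so $f\in\cF_s$ for small $c$. Also, $f'=0$ on $\Theta_1$. The Bayes risk for $f$ is $\frac12c^2b^{2s}\E(e_j-e_{j'})^2$. Its average over all choices of signs is $c^2b^{2s}\PP\{j\ne j'\}\gtrsim(d/n)^s$. Some choice of signs attains this bound.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ALPT} R. Adamczak, A. Litvak, A. Pajor and N. Tomczak-Jaegermann. Sharp bounds on the rate of convergence of the empirical covariance matrix. \emph{C. R. Math.} 349 (2011), 195--200.
\bibitem{Barg} V. Bargmann. On a Hilbert space of analytic functions and an associated integral transform. \emph{Comm. Pure Appl. Math.} 14 (1961), 187--214.
\bibitem{BKL} P. Bizeul, B. Klartag and J. Lehec. Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474.
\bibitem{BMZ} B. Z. Bobrovsky, E. Mayer-Wolf and M. Zakai. Some classes of global Cram\'er--Rao bounds. \emph{Ann. Statist.} 15 (1987), 1421--1438.
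\bibitem{BGVV} S. Brazitikos, A. Giannopoulos, P. Valettas and B.-H. Vritsiou. \emph{Geometry of Isotropic Convex Bodies}. AMS, 2014.
\bibitem{CK} W. Chang and A. K. Kuchibhotla. Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470.
\bibitem{GL} R. D. Gill and B. Y. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1 (1995), 59--79.
\bibitem{GLP} S. Gupta, J. C. H. Lee and E. Price. High-dimensional location estimation via norm concentration for subgamma vectors. arXiv:2302.02497.
\bibitem{INK} I. A. Ibragimov, A. S. Nemirovski and R. Z. Khasminskii. Some problems of nonparametric estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 31 (1987), 391--406.
\bibitem{K21} V. Koltchinskii. Asymptotically efficient estimation of smooth functionals of covariance operators. \emph{J. Eur. Math. Soc.} 23 (2021), 765--843.
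\bibitem{K22} V. Koltchinskii. Estimation of smooth functionals in high-dimensional models: bootstrap chains and Gaussian approximation. \emph{Ann. Statist.} 50 (2022), 2386--2415.
\bibitem{KL} V. Koltchinskii and M. Li. Functional estimation in high-dimensional and infinite-dimensional models. arXiv:2310.16129.
\bibitem{KW} V. Koltchinskii and M. Wahl. Functional estimation in log-concave location families. arXiv:2108.00263.
\bibitem{KZ} V. Koltchinskii and M. Zhilova. Estimation of smooth functionals in normal models: bias reduction and asymptotic efficiency. \emph{Ann. Statist.} 49 (2021), 2577--2610.
\bibitem{Let} B. Letwin. The KLS constant is $O(\log^{1/4}n)$. arXiv:2607.24164.
\bibitem{Nem} A. Nemirovski. \emph{Topics in Non-parametric Statistics}. Lecture Notes in Math. 1738, Springer, 2000.
\bibitem{P06} G. Paouris. Concentration of mass on convex bodies. \emph{Geom. Funct. Anal.} 16 (2006), 1021--1049.
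\bibitem{P12} G. Paouris. Small ball probability estimates for log-concave measures. \emph{Trans. Amer. Math. Soc.} 364 (2012), 287--308.
\bibitem{RLTV} J. Robins, L. Li, E. Tchetgen and A. van der Vaart. Higher order influence functions and minimax estimation of nonlinear functionals. arXiv:0805.3040.
\bibitem{Stone} C. J. Stone. Adaptive maximum likelihood estimators of a location parameter. \emph{Ann. Statist.} 3 (1975), 267--284.
\bibitem{ZLZ} F. Zhou, P. Li and C.-H. Zhang. High-order statistical functional expansion and its application to some nonsmooth problems. arXiv:2112.15591.
\end{thebibliography}

\end{document}
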